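\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZFP}{\mathsf{ZF}^-}
\newcommand{\MA}{\mathsf{MA}_{\omega_1}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Pred}{\operatorname{Pred}}
\newcommand{\res}{{\upharpoonright}}

\title{A short proof of the Hoffelner--M\"uller theorem on the local 12th Delfino problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoffelner and M\"uller showed that $M_n$ has a generic extension with Martin's Axiom, Lebesgue measurability and the Baire property for $\boldsymbol{\Sigma}^1_{n+2}$ sets, a $\Delta^1_{n+3}$ wellorder of the reals, and $\Sigma^1_k$-uniformization for all $k\geq n+2$. We obtain such an extension by a single ccc iteration of length $\omega_2$. The iteration works over any model of $\mathsf{GCH}$ and never refers to a projective formula. It produces a wellorder with definable initial segments, so that uniformization follows by choosing least witnesses.
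\end{abstract}

\section{Introduction}

Woodin's 12th Delfino problem asks whether projective determinacy can be recovered from its consequences for measure, category and uniformization. Friedman and Schindler \cite{FS} raised a level-by-level version of this problem. In $M_{n+1}$, the canonical inner model with $n+1$ Woodin cardinals, the $\boldsymbol{\Sigma}^1_{n+2}$ sets are regular because of determinacy, and a wellorder of the reals appears at the very next level. One may ask whether the same picture can arise with less determinacy. Hoffelner and M\"uller \cite{HM} showed that it can be forced over $M_n$.

\begin{theorem}[Hoffelner--M\"uller]\label{thm:main}
Let $n<\omega$ and suppose that $M_n$ exists. Then $M_n$ has a generic extension in which
\begin{enumerate}
\item $\MA$ holds;
\item all $\boldsymbol{\Sigma}^1_{n+2}$ sets are Lebesgue measurable and have the Baire property;
\item the reals have a $\Delta^1_{n+3}$ wellorder;
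\item $\Sigma^1_{n+2+m}$-uniformization holds for every $m<\omega$.
\end{enumerate}
\end{theorem}

The purpose of this article is to give a short proof. We obtain a lightface wellorder, and uniformization in both the lightface and the boldface sense. The case $M_0=L$ is included. For earlier work over $L$ see Harrington \cite{Harrington}, Friedman \cite{Friedman} and Hoffelner \cite{H1,H2}.

The proof in \cite{HM} prepares $M_n$ in three steps. These involve a countable support iteration of the coding of Caicedo and Veli\v{c}kovi\'c \cite{CV} up to an inaccessible limit of inaccessibles, and two $\omega_2$-sequences of Suslin trees, one coded into the other. A last iteration then writes codes for the wellorder and for the uniformization of each projective formula, while keeping the posets needed for $\MA$ from writing unwanted codes. The level $n+2$ is treated with mice over reals. We replace all of the forcing by the following theorem, which does not involve inner models.

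\begin{theorem}\label{thm:forcing}
Suppose that $2^{\aleph_1}=\aleph_2$ and that $\unlhd$ is a wellorder of the reals of type $\omega_1$. Then there is a ccc poset of size $\aleph_2$ which forces $\MA$ and adds a surjection $\gamma\mapsto x_\gamma$ from $\omega_2$ onto the reals whose graph is $\Sigma_1$-definable from the parameter $\unlhd$.
\end{theorem}

The idea is to give \emph{every} ordinal below $\omega_2$ an integer colour. Having a given colour is a $\Sigma_1$ property, and no ordinal can have two colours as long as $\omega_1$ is preserved. So there are no unwanted codes to exclude. Moreover, since no ordinal is left uncoloured, a single $\Sigma_1$ statement can certify an entire initial segment of the enumeration. Over $M_n$ such statements become $\Sigma^1_{n+3}$, and Addison's argument \cite{Addison} gives uniformization from level $n+3$ on. At level $n+2$, both regularity and uniformization come from the ccc, which makes every $\Sigma^1_{n+2}$ set a union of analytic sets coded in $M_n$. Apart from textbook material we quote only the classical Facts~\ref{fact:steel} and~\ref{fact:trees}, on which \cite{HM} relies as well.

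Several ideas are borrowed. The plan of deriving regularity from $\MA$ and the Martin--Solovay trees is that of \cite{HM}, where it is credited to Hjorth. Representing $\aleph_1$ many witnesses by one real is also a feature of \cite{H1,HM}. Under $\mathsf{BPFA}$, a wellorder with $\Sigma_1$-definable initial segments was found in \cite{CV}; see \cite{FSW} for this formulation and its use in projective constructions. Lemma~\ref{lem:transfer} is the analogue for $M_n$ of a result of Caicedo and Friedman \cite{CF} for $L$. Our colouring is built by Galvin's method \cite{Galvin}. Attaching information to an ordinal through its canonical function is familiar from Woodin's $\psi_{AC}$ \cite{Woodin}. Obtaining $\MA$ by destroying the ccc of each inconvenient poset is a technique of Abraham, Rubin and Shelah \cite{AS1,ARS}. Finally, Theorem~\ref{thm:forcing} should be compared with \cite{AS2}, where Martin's Axiom and a $\Sigma^2_1$ wellorder are forced from the same cardinal arithmetic.

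The article is organized as follows. Section~\ref{sec:Mn} collects what we need about $M_n$. Sections~\ref{sec:coding} and~\ref{sec:iteration} prove Theorem~\ref{thm:forcing}. Section~\ref{sec:transfer} turns $\Sigma_1$ definitions into projective ones, and Section~\ref{sec:final} completes the proof of Theorem~\ref{thm:main}.

\section{Canonical inner models with Woodin cardinals and their ccc extensions}\label{sec:Mn}

Reals are elements of $\RR=\omega^\omega$. We identify finite tuples of reals with reals, and write $(u)_i$ for the $i$-th real in the sequence coded by $u$. Wellorders are reflexive. The number $n$ is fixed throughout.

\subsection{The model $M_n$ and its trees}

\begin{fact}[Steel \cite{Steel1,Steel3}]\label{fact:steel}
$M_n$ is a model of $\mathsf{ZFC}+\mathsf{GCH}$ with $n$ Woodin cardinals. In $M_n$ the reals have a good $\Sigma^1_{n+2}$ wellorder $\unlhd$. That is, $\unlhd$ has type $\omega_1$, and $\{(u)_i\mid i<\omega\}=\{a\mid a\unlhd b\}$ is a $\Sigma^1_{n+2}$ relation of $u$ and $b$.
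\end{fact}

No other inner model theory will be used. Homogeneous trees enter only through the following three theorems of $\mathsf{ZFC}$; see \cite{Steel2} for an exposition.

\begin{fact}\label{fact:trees}
Let $\kappa$ be a measurable cardinal.
\begin{enumerate}
\item \textup{(Martin \cite{Martin})} The Shoenfield tree on $\omega\times\kappa$ of a $\Pi^1_1$ formula is $\kappa$-homogeneous.
\item \textup{(Martin--Solovay \cite{MS1})} Let $T$ be a $\kappa$-homogeneous tree projecting to a set of pairs of reals, and let $\tilde T$ be its Martin--Solovay tree on a sufficiently large ordinal. In every extension by a poset of size less than $\kappa$,
\[ p[\tilde T]=\{x\mid \neg\exists y\ (x,y)\in p[T]\}. \]
\item \textup{(Martin--Steel \cite{MSt})} If in addition $\delta<\kappa$ is a Woodin cardinal, then $\tilde T$ is $\mu$-homogeneous for every $\mu<\delta$.
\end{enumerate}
\end{fact}

Let $D=\RR\cap M_n$ be the field of $\unlhd$. For the rest of this section, $W$ is an extension of $M_n$ by a poset which in $M_n$ is ccc and of size at most $\aleph_2$.

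\begin{lemma}\label{lem:analytic}
\begin{enumerate}
\item $\Sigma^1_{n+2}$ formulas are absolute between $M_n$ and $W$.
\item In $W$, every $\Pi^1_{n+1}$ subset of $\RR^2$ is a union of sets of the form $p[S]$, where $S\in M_n$ is a tree on $(\omega\times\omega)\times\omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Say that a tree $T\in M_n$ \emph{represents} a formula if $p[T]$ is the set defined by that formula both in $M_n$ and in $W$. We first show that every $\Pi^1_{n+1}$ formula is represented. A Shoenfield tree on an uncountable cardinal represents its $\Pi^1_1$ formula, which settles the case $n=0$.

Let $n>0$. Woodin cardinals are limits of measurable cardinals, so $M_n$ has measurable cardinals $\kappa_1>\dots>\kappa_n$ with a Woodin cardinal between any two. By Fact~\ref{fact:trees}(1), $\Pi^1_1$ formulas are represented by $\kappa_1$-homogeneous trees. Suppose that $j\leq n$ and that $\Pi^1_j$ formulas are represented by $\kappa_j$-homogeneous trees $T$. By Fact~\ref{fact:trees}(2), the trees $\tilde T$ represent the $\Pi^1_{j+1}$ formulas. If $j<n$, they are $\kappa_{j+1}$-homogeneous by Fact~\ref{fact:trees}(3). After $n$ steps we reach $\Pi^1_{n+1}$.

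Now let $T$ represent the $\Pi^1_{n+1}$ formula $\theta(x,y)$. In either model, $\exists y\,\theta(x,y)$ says that the section $T_x$ is illfounded. This gives (1). For (2), let $(x,y,e)\in W$ be a branch of $T$. By the ccc, $\ran(e)$ is contained in a set $B\in M_n$ which is countably infinite in $M_n$. Restrict the last coordinate of $T$ to $B$, and rename the elements of $B$ by integers, working in $M_n$. The resulting tree $S$ satisfies $(x,y)\in p[S]\subseteq p[T]$ in $W$.
\end{proof}

\subsection{Recognizing the reals of $M_n$}

A \emph{segment} is the restriction of $\unlhd$ to a nonempty countable initial part of $D$. A real $u$ codes the relation $R_u=\{((u)_{2i},(u)_{2i+1})\mid i<\omega\}$.

\begin{lemma}\label{lem:segments}
In $W$, the set $\{u\mid R_u\text{ is a segment}\}$ is $\Delta^1_{n+2}$. Consequently $D$ and $\unlhd$ are $\Sigma^1_{n+2}$ in $W$.
\end{lemma}

\begin{proof}
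$R_u$ is a segment iff every element of its field has the same predecessors in $R_u$ as in $\unlhd$. By Fact~\ref{fact:steel}, this is expressed in $M_n$ by a $\Sigma^1_{n+2}$ formula $\sigma(u)$. The sentences
\begin{gather*}
\forall u\,(\sigma(u)\rightarrow R_u\text{ is a wellorder}),\\
\forall u\,\forall v\,(\sigma(u)\wedge\sigma(v)\wedge R_u\cong R_v\rightarrow R_u=R_v)
\end{gather*}
are $\Pi^1_{n+2}$ and true in $M_n$, hence true in $W$. The two models have the same $\omega_1$. For $0<\alpha<\omega_1$ the segment of type $\alpha$ has a code in $M_n$, and this code still satisfies $\sigma$ in $W$. It follows that in $W$ every solution of $\sigma$ codes a segment. Therefore, in $W$, each of the following is equivalent to ``$R_u$ is a segment'':
\begin{gather*}
\exists v\,(\sigma(v)\wedge R_u=R_v),\\
R_u\text{ is a wellorder}\ \wedge\ \forall v\,(\sigma(v)\wedge R_u\cong R_v\rightarrow R_u=R_v).
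\end{gather*}
The first formula is $\Sigma^1_{n+2}$ and the second is $\Pi^1_{n+2}$. The last assertion holds because $\unlhd$ is the union of its segments.
\end{proof}

\section{The coding forcing}\label{sec:coding}

In this section and the next, $V$ and $\unlhd$ are as in the hypothesis of Theorem~\ref{thm:forcing}. A relation is $\Sigma_1(\unlhd)$ if it has a $\Sigma_1$ definition whose only parameter is $\unlhd$. Such relations are closed under bounded quantification. In a ccc extension, their definitions may mention the field of $\unlhd$ and its order type $\omega_1$.

\subsection{A colouring of pairs}

We construct functions $c_v\colon v\to\omega$ for $v<\omega_1$, and regard $c=\langle c_v\mid v<\omega_1\rangle$ as a colouring of pairs by setting $c(u,v)=c_v(u)$ for $u<v$. A \emph{pattern} is a nonempty finite partial function from $\omega_1$ to $\omega$.

\begin{lemma}\label{lem:galvin}
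There is a colouring $c$ with the following properties.
\begin{enumerate}
\item In $V$, if $\langle t_\xi\mid\xi<\omega_1\rangle$ is a sequence of patterns with pairwise disjoint domains, then there are $\xi\neq\eta$ such that $t_\xi\subseteq c_v$ for all $v\in\dom(t_\eta)$.
\item The singleton $\{c\}$ is $\Sigma_1(\unlhd)$ in every generic extension of $V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Code hereditarily countable sets by reals in the usual way, and wellorder $H(\omega_1)$ by comparing $\unlhd$-least codes. Let $\langle E_\nu\mid\nu<\omega_1\rangle$ list, in this order, all countably infinite sets of patterns with pairwise disjoint domains. We define $c_v$ by recursion. For a finite set $b$ of ordinals already treated, put
\[ E_\nu(b)=\{t\in E_\nu\mid t\subseteq c_w\text{ for all }w\in b\}. \]
At step $v$ consider the countably many pairs $(\nu,b)$ such that $\nu<v$, all patterns in $E_\nu$ have domain contained in $v$, the set $b\subseteq v$ is finite, and $E_\nu(b)$ is infinite. For each such pair, the functions $v\to\omega$ which extend infinitely many members of $E_\nu(b)$ form a dense $G_\delta$ set in the product topology. By the Baire category theorem some function lies in all these sets. Let $c_v$ be the least one.

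For (1), let $E_\nu=\{t_k\mid k<\omega\}$. Choose $\eta$ such that $b=\dom(t_\eta)$ lies above $\nu$ and above the domains of all the $t_k$. If $v\in b$ and $E_\nu(b\cap v)$ is infinite, then $E_\nu(b\cap(v+1))$ is infinite by the choice of $c_v$. By induction $E_\nu(b)$ is infinite, and any of its members serves as $t_\xi$.

For (2), note that $c$ is definable without parameters over the structure $(H(\omega_1)^V,\in,\unlhd)$. The universe of this structure consists of the sets with a code in the field of $\unlhd$, and both decoding and satisfaction are $\Delta_1$.
\end{proof}

Fix this $c$. A subset of $\omega_1$ is \emph{$i$-decomposable} if it is a countable union of sets on whose pairs $c$ has the constant value $i$.

\subsection{Coding integers by ordinals}

A \emph{filtration} of an ordinal $\gamma$ is a continuous $\subseteq$-nondecreasing sequence $\langle F_\xi\mid\xi<\omega_1\rangle$ of countable sets with union $\gamma$. Exactly the ordinals below $\omega_2$ have filtrations, and two filtrations of the same ordinal agree on a club. Let $\pi\colon\omega_1\times\omega_1\to\omega_1$ be G\"odel's pairing function.

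\begin{definition}
An ordinal $\gamma$ \emph{has colour} $i<\omega$ if there are a filtration $\langle F_\xi\mid\xi<\omega_1\rangle$ of $\gamma$ and a club $C\subseteq\omega_1$ such that $\{\pi(\xi,\otp(F_\xi))\mid\xi\in C\}$ is $i$-decomposable.
\end{definition}

\begin{lemma}\label{lem:unique}
In every ccc extension of $V$, the relation ``$\gamma$ has colour $i$'' is $\Sigma_1(\unlhd)$ and persists to further ccc extensions, and no ordinal has two colours.
\end{lemma}

\begin{proof}
The definition is $\Sigma_1$ in $c$ and $\omega_1$, which gives the first two assertions. Suppose that $\gamma$ has colours $i$ and $j$. The two filtrations agree on a club, so some uncountable set is both $i$-decomposable and $j$-decomposable. Two of its points $u<v$ lie in a common piece of each decomposition. Hence $i=c(u,v)=j$.
\end{proof}

To force colours we use the graphs of the canonical functions.

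\begin{lemma}\label{lem:canonical}
In $V$ there are uncountable sets $X_\gamma\subseteq\omega_1$, for $\gamma<\omega_2$, with pairwise countable intersections, such that $\gamma$ has colour $i$ in every ccc extension in which $X_\gamma$ is $i$-decomposable.
\end{lemma}

\begin{proof}
Fix a filtration $\langle F^\gamma_\xi\mid\xi<\omega_1\rangle$ of each $\gamma<\omega_2$, and define recursively
\[ f_\gamma(\xi)=\sup\{f_\beta(\xi)+1\mid\beta\in F^\gamma_\xi\},\qquad X_\gamma=\{\pi(\xi,f_\gamma(\xi))\mid\xi<\omega_1\}. \]
If $\beta<\gamma$, then $f_\beta(\xi)<f_\gamma(\xi)$ for all large $\xi$, so $X_\beta\cap X_\gamma$ is countable.

It remains to see that $f_\gamma(\xi)=\otp(F^\gamma_\xi)$ on a club. By induction, and since filtrations agree on a club, for each $\beta<\gamma$ there is a club $C_\beta$ on which $f_\beta(\xi)=\otp(F^\gamma_\xi\cap\beta)$. By diagonal intersection, club many $\xi$ belong to $C_\beta$ for all $\beta\in F^\gamma_\xi$. For these $\xi$ the recursion gives $f_\gamma(\xi)=\otp(F^\gamma_\xi)$.
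\end{proof}

\begin{definition}
Let $s$ be a partial function from $\omega_2$ to $\omega$. The poset $\QQ_s$ consists of the finite partial functions $p$ from $\{(\gamma,u)\mid\gamma\in\dom(s),\ u\in X_\gamma\}$ to $\omega$ such that
\[ u<v\ \text{ and }\ p(\gamma,u)=p(\gamma,v)\quad\Longrightarrow\quad c(u,v)=s(\gamma). \]
It is ordered by reverse inclusion.
\end{definition}

Any pair $(\gamma,u)$ can be added to the domain of a condition by giving it an unused value. So $\QQ_s$ makes $X_\gamma$ $s(\gamma)$-decomposable for every $\gamma\in\dom(s)$. Note that $\QQ_s$ is the finite support product of the posets $\QQ_{s\res\{\gamma\}}$. For finite $s$ it is the same poset in all extensions of $V$.

\begin{lemma}\label{lem:ccc}
In $V$, the poset $\QQ_s$ is ccc for every finite $s$.
\end{lemma}

\begin{proof}
Let $p_\xi$, for $\xi<\omega_1$, be distinct conditions, and let $d_\xi$ be the finite set of second coordinates occurring in $\dom(p_\xi)$. Only countably many points belong to more than one $X_\gamma$ with $\gamma\in\dom(s)$. After thinning out, we may therefore assume that
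\begin{itemize}
\item the $d_\xi$ form a $\Delta$-system with root $d$, and $d_\xi\neq d$;
\item all $p_\xi$ have the same restriction to $\dom(s)\times d$;
\item each $u\in d_\xi\setminus d$ belongs to $X_\gamma$ for exactly one $\gamma=\gamma_u$ in $\dom(s)$.
\end{itemize}
Define the pattern $t_\xi$ on $d_\xi\setminus d$ by $t_\xi(u)=s(\gamma_u)$, and take $\xi\neq\eta$ as in Lemma~\ref{lem:galvin}(1). Then $p_\xi\cup p_\eta$ is a function. To see that it is a condition, we need only consider $(\gamma,u)\in\dom(p_\xi)$ and $(\gamma,v)\in\dom(p_\eta)$ with $u,v\notin d$. For these we have $u<v$ and $c(u,v)=t_\xi(u)=s(\gamma)$, as required.
\end{proof}

\section{Forcing $\mathsf{MA}$ and a definable enumeration of the reals}\label{sec:iteration}

We use two standard facts about the ccc; see \cite{Kunen}. A finite support product is ccc if all its finite subproducts are. A product $\PP\times\QQ$ is ccc iff $\PP$ is ccc and forces that $\QQ$ is ccc.

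Say that $s$ is \emph{above} $\lambda$ if $\dom(s)\subseteq[\lambda,\omega_2)$. Call $\lambda<\omega_2$ \emph{fresh} in a ccc extension of $V$ if $\QQ_s$ is ccc there for all finite $s$ above $\lambda$. In that case the same holds for all infinite $s$ above $\lambda$. By Lemma~\ref{lem:ccc}, $0$ is fresh in $V$.

\subsection{The successor step}

\begin{lemma}\label{lem:step}
Work in a ccc extension $V'$ of $V$ in which $\lambda$ is fresh. Let $x$ be a real and let $\BB$ be a poset of size at most $\aleph_1$. For every sufficiently large $\mu<\omega_2$ there is a ccc poset $\Sbb$ of size $\aleph_1$ which forces that
\begin{enumerate}
\item $\mu$ is fresh;
\item every ordinal in $[\lambda,\mu)$ has a colour;
\item there is $\gamma$ such that $\gamma+k$ has colour $x(k)$ for all $k<\omega$;
\item there is a $V'$-generic filter on $\BB$, or $\BB$ is not ccc.
\end{enumerate}
\end{lemma}

\begin{proof}
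If there is a finite $s$ above $\lambda$ such that $\BB\times\QQ_s$ is not ccc, fix one. Otherwise let $s=\emptyset$. Choose $\gamma\in[\lambda,\omega_2)$ greater than all elements of $\dom(s)$. Given $\mu\geq\gamma+\omega$, extend $s$ to a function $h\colon[\lambda,\mu)\to\omega$ with $h(\gamma+k)=x(k)$ for all $k$. Our poset $\Sbb$ will add a generic filter on $\QQ_h$, which gives (2) and (3). For (1) and the ccc of $\Sbb$, it suffices that $\Sbb\times\QQ_t$ be ccc for every finite $t$ above $\mu$. Note that $\QQ_h\times\QQ_t\cong\QQ_{h\cup t}$ for such $t$.

\emph{Case 1: $\BB\times\QQ_r$ is ccc for all finite $r$ above $\lambda$.} Let $\Sbb=\BB\times\QQ_h$, so that (4) is clear. The poset $\BB$ is ccc and keeps $\lambda$ fresh, so it forces that $\QQ_{h\cup t}$ is ccc. Hence $\Sbb\times\QQ_t$ is ccc.

\emph{Case 2: $\BB\times\QQ_s$ has an antichain $\langle(b_\xi,q_\xi)\mid\xi<\omega_1\rangle$.} Some $q\in\QQ_h$ forces that $q_\xi$ belongs to the generic filter for uncountably many $\xi$. Otherwise, as $\QQ_h$ is ccc, all such $\xi$ would be forced to lie below a fixed $\zeta<\omega_1$, and $q_\zeta$ forces the opposite. Let $\Sbb$ be the part of $\QQ_h$ below $q$. The $q_\xi$ in the generic filter are pairwise compatible in $\QQ_s$, so the corresponding $b_\xi$ form an uncountable antichain in $\BB$. This gives (4). Finally, $\Sbb\times\QQ_t$ is the part of the ccc poset $\QQ_{h\cup t}$ below $q$.
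\end{proof}

\subsection{The iteration}

\begin{proof}[Proof of Theorem~\ref{thm:forcing}]
We define a finite support iteration $\langle\PP_\alpha,\dot\Sbb_\alpha\mid\alpha<\omega_2\rangle$ of ccc posets with underlying set $\omega_1$. Along with it we define a continuous, strictly increasing sequence of ordinals $\lambda_\alpha<\omega_2$ such that $\lambda_0=0$ and $\PP_\alpha$ forces that $\lambda_\alpha$ is fresh.

Conditions may be taken to be finite partial functions into $\omega_1$. So for $\alpha<\omega_2$ we have $|\PP_\alpha|\leq\aleph_1$, and there are at most $2^{\aleph_1}=\aleph_2$ nice $\PP_\alpha$-names for subsets of $\omega_1\times\omega_1$. At stage $\alpha$ the usual bookkeeping provides $\PP_\alpha$-names for a real and for a poset on a subset of $\omega_1$, in such a way that each real and each such poset of the final model is named at unboundedly many stages.

Apply Lemma~\ref{lem:step} in $V^{\PP_\alpha}$ to $\lambda_\alpha$ and these two objects. Since $\PP_\alpha$ is ccc, a single ordinal $\mu\in(\lambda_\alpha,\omega_2)$ is forced to be sufficiently large. Let $\lambda_{\alpha+1}=\mu$, and let $\dot\Sbb_\alpha$ name a copy on $\omega_1$ of the poset given by the lemma.

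At a limit stage $\alpha$ we must check that $\PP_\alpha\times\QQ_t$ is ccc for finite $t$ above $\lambda_\alpha$. Given conditions $(p_\xi,q_\xi)$ for $\xi<\omega_1$, we may assume that the supports of the $p_\xi$ form a $\Delta$-system whose root is contained in some $\beta<\alpha$. As $\PP_\beta\times\QQ_t$ is ccc, there are $\xi\neq\eta$ such that $(p_\xi\res\beta,q_\xi)$ and $(p_\eta\res\beta,q_\eta)$ are compatible. Then $(p_\xi,q_\xi)$ and $(p_\eta,q_\eta)$ are compatible too.

The limit $\PP_{\omega_2}$ is ccc and has size $\aleph_2$. Let $G$ be generic for it. To verify $\MA$ in $V[G]$, it suffices to consider a ccc poset $\BB$ on a subset of $\omega_1$, together with $\aleph_1$ many dense sets. Take a stage $\alpha$ at which $\BB$ is named and such that the dense sets belong to $V[G_\alpha]$. Since $\BB$ is ccc in $V[G]$, it is ccc in $V[G_{\alpha+1}]$. Thus Lemma~\ref{lem:step}(4) provides a filter meeting the dense sets.

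The intervals $[\lambda_\alpha,\lambda_{\alpha+1})$ cover $\omega_2$. By Lemmas~\ref{lem:step}(2) and~\ref{lem:unique}, every ordinal below $\omega_2$ has exactly one colour in $V[G]$. Put
\[ x_\gamma(k)=\text{the colour of }\gamma+k. \]
The map $\gamma\mapsto x_\gamma$ has a $\Sigma_1(\unlhd)$ graph by Lemma~\ref{lem:unique}, and it is onto the reals by Lemma~\ref{lem:step}(3).
\end{proof}

\section{From $\Sigma_1$-predicates to $\Sigma^1_{n+3}$-predicates}\label{sec:transfer}

Apply Theorem~\ref{thm:forcing} in $M_n$ to the wellorder of Fact~\ref{fact:steel}, and let $W$ be the resulting extension. From now on we work in $W$. Thus $\MA$ holds, $|D|=\aleph_1$, and Lemmas~\ref{lem:analytic} and~\ref{lem:segments} apply. We begin with almost disjoint coding \cite{JS}.

\begin{lemma}\label{lem:ad}
There is an arithmetical map $(z,a)\mapsto z[a]$ from $\RR^2$ to $\RR$ such that every function $g\colon D\to\RR$ has the form $a\mapsto z[a]$ for some real $z$.
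\end{lemma}

\begin{proof}
Code finite objects by integers. The sets $B_{a,k,i}=\{\langle a\res l,k,i\rangle\mid l<\omega\}$, for $a\in\RR$ and $k,i<\omega$, are infinite and pairwise almost disjoint. Let $z[a](k)$ be the least $i$ such that $z$ vanishes at all but finitely many points of $B_{a,k,i}$, or $0$ if there is no such $i$. Given $g$, Solovay's lemma on almost disjoint sets under $\MA$ \cite{MS2} yields $Z\subseteq\omega$ such that, for $a\in D$, the set $Z\cap B_{a,k,i}$ is finite iff $g(a)(k)=i$. Let $z$ be the characteristic function of $Z$.
\end{proof}

\begin{lemma}\label{lem:transfer}
Every $\Sigma_1(\unlhd)$ set of reals is $\Sigma^1_{n+3}$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a $\Sigma_1$ formula. A \emph{certificate} for a real $x$ is a family $\langle\mathfrak A_a\mid a\in D\rangle$ of countable structures, whose universes are sets of reals, such that
\begin{enumerate}
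\item[(i)] $\mathfrak A_a$ is isomorphic to some $(N_a,\in,x,r_a)$, where $N_a$ is transitive, $x,r_a\in N_a$, $N_a\models\ZFP+\varphi(x,r_a)$, and $r_a$ is a segment with $a$ in its field;
\item[(ii)] $\mathfrak A_a$ is an elementary substructure of $\mathfrak A_b$ whenever $a\unlhd b$.
\end{enumerate}
We claim that $\varphi(x,\unlhd)$ holds iff $x$ has a certificate.

If $\varphi(x,\unlhd)$ holds, then it holds in $H(\omega_2)$. Choose a chain $\langle Y_a\mid a\in D\rangle$ of countable elementary submodels of $H(\omega_2)$, increasing along $\unlhd$, with $x,\unlhd,a\in Y_a$. Each $Y_a\cap D$ is an initial part of $D$, so the transitive collapse of $Y_a$ sends $\unlhd$ to a segment. Copying the chain by an injection of $\bigcup_aY_a$ into $\RR$ gives a certificate.

Conversely, the union of a certificate is an elementary extension of each $\mathfrak A_a$. It is wellfounded, because each of its countable subsets is contained in some $\mathfrak A_a$. Let $(N,\in,x',r)$ be its transitive collapse. The induced elementary embeddings $N_a\to N$ fix reals and pairs of reals, and their ranges cover $N$. Hence $x'=x$ and $r=\bigcup_ar_a={\unlhd}$. So $\varphi(x,\unlhd)$ holds in $N$, and therefore in $W$. This proves the claim.

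Code a structure whose universe is a countable set of reals by an injective enumeration of the universe together with the induced structure on $\omega$. Being an elementary substructure is $\Delta^1_1$ in the codes. Condition (i) is $\Pi^1_{n+2}$ in $x$, $a$ and a code for $\mathfrak A_a$. Indeed, wellfoundedness is $\Pi^1_1$ and satisfaction is $\Delta^1_1$. The real named by the first constant, and a code for the relation on reals named by the second, are computed arithmetically from the code of the structure. Being a segment is $\Pi^1_{n+2}$ by Lemma~\ref{lem:segments}. By Lemma~\ref{lem:ad}, $x$ has a certificate iff
\[ \exists z\,\forall a\,\forall b\,\bigl(a\unlhd b\rightarrow z[a],z[b]\text{ code structures }\mathfrak A_a,\mathfrak A_b\text{ as in (i) and (ii)}\bigr). \]
Since $\unlhd$ is $\Sigma^1_{n+2}$, this formula is $\Sigma^1_{n+3}$.
\end{proof}

\section{Regularity, the wellorder and uniformization in the final model}\label{sec:final}

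We already know that $W$ satisfies $\MA$. We now verify the other three clauses of Theorem~\ref{thm:main}.

\subsection{Lebesgue measurability and the Baire property}

\begin{lemma}\label{lem:regular}
All $\boldsymbol{\Sigma}^1_{n+2}$ sets are Lebesgue measurable and have the Baire property.
\end{lemma}

\begin{proof}
Such a set is a section of the projection of a lightface $\Pi^1_{n+1}$ set. By Lemma~\ref{lem:analytic}(2) and $\mathsf{CH}$ in $M_n$, it is a union of at most $\aleph_1$ analytic sets. Analytic sets have both properties, and under $\MA$ both are preserved by unions of $\aleph_1$ sets \cite{MS2}.
\end{proof}

\subsection{The $\Delta^1_{n+3}$-definable wellorder}

Let $y'\leq^*y$ iff the first occurrence of $y'$ in $\langle x_\gamma\mid\gamma<\omega_2\rangle$ is no later than that of $y$. This wellorders the reals. Define
\[ \Pred(z,y)\quad\Longleftrightarrow\quad\{z[a]\mid a\in D\}=\{y'\mid y'\leq^*y\}. \]
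Every $y$ has at most $\aleph_1$ predecessors, so by Lemma~\ref{lem:ad} there is $z$ with $\Pred(z,y)$.

\begin{lemma}\label{lem:wo}
The relation $\Pred$ is $\Sigma^1_{n+3}$, and $\leq^*$ is $\Delta^1_{n+3}$.
\end{lemma}

\begin{proof}
A set $I$ equals $\{y'\mid y'\leq^*y\}$ iff there are an ordinal $\gamma$ and a function $g$ from $\gamma+1$ onto $I$ such that $g(\beta)=x_\beta$ for all $\beta\leq\gamma$, and $g$ takes the value $y$ at $\gamma$ and nowhere else. This is $\Sigma_1(\unlhd)$. Hence $\Pred$ and $\leq^*$ are $\Sigma_1(\unlhd)$, and so $\Sigma^1_{n+3}$ by Lemma~\ref{lem:transfer}. The complement of $\leq^*$ is $\Sigma^1_{n+3}$ as well, since $y'\not\leq^*y$ iff $y\leq^*y'$ and $y\neq y'$.
\end{proof}

\subsection{Global $\Sigma$-uniformization}

To prove $\Sigma^1_k$-uniformization it suffices to uniformize each lightface $\Pi^1_{k-1}$ relation $\theta(x,y)$ by a lightface $\Sigma^1_k$ relation. Indeed, the witness to a leading existential quantifier can be made part of $y$ and projected away afterwards, and a real parameter can be made part of $x$.

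\begin{lemma}\label{lem:high}
$\Sigma^1_k$-uniformization holds for every $k\geq n+3$.
\end{lemma}

\begin{proof}
Let $\theta$ be $\Pi^1_{k-1}$, and write $\neg\theta(x,y)$ as $\exists v\,\chi(x,y,v)$ with $\chi$ in $\Pi^1_{k-2}$. Then $y$ is the $\leq^*$-least real with $\theta(x,y)$ iff
\[ \theta(x,y)\wedge\exists z\,\exists w\,\Bigl(\Pred(z,y)\wedge\forall a\,\bigl(a\notin D\vee z[a]=y\vee\chi(x,z[a],w[a])\bigr)\Bigr). \]
For the forward direction, take $z$ with $\Pred(z,y)$, choose a witness to $\neg\theta(x,z[a])$ for each $a\in D$ with $z[a]\neq y$, and collect these witnesses into one real $w$ by Lemma~\ref{lem:ad}. The converse is immediate. Since $D$ is $\Sigma^1_{n+2}$ and $n+2\leq k-1$, the subformula beginning with $\forall a$ is $\Pi^1_{k-1}$. By Lemma~\ref{lem:wo} the whole formula is $\Sigma^1_k$.
\end{proof}

\begin{lemma}\label{lem:low}
$\Sigma^1_{n+2}$-uniformization holds.
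\end{lemma}

\begin{proof}
Fix a recursive coding $a\mapsto S_a$ of all trees on $\omega^3$ by reals, and order $\omega\times\omega$ recursively in type $\omega$. If the section $(S_a)_x$ is illfounded, let $(y,e)$ be its leftmost branch and put $\ell(a,x)=y$. Otherwise let $\ell(a,x)$ be the zero real. Then $\ell$ is a total function with a $\Sigma^1_2$ graph.

Let $\theta(x,y)$ be $\Pi^1_{n+1}$. The relation $\theta(x,\ell(a,x))$ and its negation are both $\Sigma^1_{n+2}$. If $\theta(x,y)$ holds for some $y$, then Lemma~\ref{lem:analytic}(2) gives $a\in D$ such that $(x,y)\in p[S_a]$ and every pair in $p[S_a]$ satisfies $\theta$. In particular $\theta(x,\ell(a,x))$ holds. We select the value $\ell(a,x)$ for the $\unlhd$-least $a\in D$ with $\theta(x,\ell(a,x))$.

Thus $y$ is selected for $x$ iff there are $u$ and $a$ such that $R_u$ is a segment with $a$ in its field, $y=\ell(a,x)$, $\theta(x,y)$ holds, and $\neg\theta(x,\ell(b,x))$ holds for all $b\neq a$ with $(b,a)\in R_u$. The quantifier over $b$ ranges over reals listed by $u$, so it is a number quantifier. By Lemma~\ref{lem:segments} the selection is $\Sigma^1_{n+2}$.
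\end{proof}

Lemmas~\ref{lem:regular}--\ref{lem:low} complete the proof of Theorem~\ref{thm:main}.\qed

\medskip
Note that $2^{\aleph_0}=\aleph_2$ in $W$, so the full Martin's Axiom holds there. Also, $D$ is an uncountable $\Sigma^1_{n+2}$ set without a perfect subset, so $\boldsymbol{\Pi}^1_{n+1}$-determinacy fails in $W$.

\section{Open questions}

Only ordinals below $\omega_2$ have filtrations, so our coding is tied to $2^{\aleph_0}=\aleph_2$. Over $L$, a larger continuum is treated in \cite{H2}.

\begin{question}
Let $n\geq1$. Does $M_n$ have a generic extension as in Theorem~\ref{thm:main} in which the full Martin's Axiom holds and $2^{\aleph_0}>\aleph_2$?
\end{question}

We used three properties of the ground model: $2^{\aleph_1}=\aleph_2$, a good $\Sigma^1_{n+2}$ wellorder, and trees which represent the $\Pi^1_{n+1}$ formulas in the ground model and in its ccc extensions of size $\aleph_2$. The problem from \cite{HM} of finding the exact large cardinal strength of the conclusion therefore suggests the following.

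\begin{question}
What is the consistency strength of the conjunction of these three properties?
\end{question}

\begin{thebibliography}{99}

\bibitem{ARS} U. Abraham, M. Rubin and S. Shelah, On the consistency of some partition theorems for continuous colorings, and the structure of $\aleph_1$-dense real order types, \emph{Ann. Pure Appl. Logic} 29 (1985), 123--206.

\bibitem{AS1} U. Abraham and S. Shelah, Martin's axiom does not imply that every two $\aleph_1$-dense sets of reals are isomorphic, \emph{Israel J. Math.} 38 (1981), 161--176.

\bibitem{AS2} U. Abraham and S. Shelah, Coding with ladders a well ordering of the reals, \emph{J. Symbolic Logic} 67 (2002), 579--597.

\bibitem{Addison} J. W. Addison, Some consequences of the axiom of constructibility, \emph{Fund. Math.} 46 (1959), 337--357.

\bibitem{CF} A. E. Caicedo and S. D. Friedman, BPFA and projective well-orderings of the reals, \emph{J. Symbolic Logic} 76 (2011), 1126--1136.

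\bibitem{CV} A. E. Caicedo and B. Veli\v{c}kovi\'c, The bounded proper forcing axiom and well orderings of the reals, \emph{Math. Res. Lett.} 13 (2006), 393--408.

\bibitem{FSW} V. Fischer, D. Schrittesser and T. Weinert, Definable MAD families and forcing axioms, arXiv:1912.12815.

\bibitem{Friedman} S. D. Friedman, \emph{Fine Structure and Class Forcing}, de Gruyter, 2000.

\bibitem{FS} S. D. Friedman and R. Schindler, Universally Baire sets and definable well-orderings of the reals, \emph{J. Symbolic Logic} 68 (2003), 1065--1081.

\bibitem{Galvin} F. Galvin, Chain conditions and products, \emph{Fund. Math.} 108 (1980), 33--48.

\bibitem{Harrington} L. Harrington, Long projective wellorderings, \emph{Ann. Math. Logic} 12 (1977), 1--24.

\bibitem{H1} S. Hoffelner, The global $\Sigma^1_{n+1}$-uniformization property and $\mathsf{BPFA}$, arXiv:2403.13527.

\bibitem{H2} S. Hoffelner, Martin's Axiom, large continuum and global $\Sigma^1_n$-uniformization, arXiv:2605.21189.

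\bibitem{HM} S. Hoffelner and S. M\"uller, On a local variant of the 12th Delfino problem---the $\Sigma$-side, arXiv:2606.13199.

\bibitem{JS} R. B. Jensen and R. M. Solovay, Some applications of almost disjoint sets, in \emph{Mathematical Logic and Foundations of Set Theory}, North-Holland, 1970, 84--104.

\bibitem{Kunen} K. Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Martin} D. A. Martin, Measurable cardinals and analytic games, \emph{Fund. Math.} 66 (1970), 287--291.

\bibitem{MS1} D. A. Martin and R. M. Solovay, A basis theorem for $\Sigma^1_3$ sets of reals, \emph{Ann. of Math.} 89 (1969), 138--159.

\bibitem{MS2} D. A. Martin and R. M. Solovay, Internal Cohen extensions, \emph{Ann. Math. Logic} 2 (1970), 143--178.

\bibitem{MSt} D. A. Martin and J. R. Steel, A proof of projective determinacy, \emph{J. Amer. Math. Soc.} 2 (1989), 71--125.

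\bibitem{Steel1} J. R. Steel, Projectively well-ordered inner models, \emph{Ann. Pure Appl. Logic} 74 (1995), 77--104.

\bibitem{Steel2} J. R. Steel, The derived model theorem, in \emph{Logic Colloquium 2006}, Cambridge University Press, 2009, 280--327.

\bibitem{Steel3} J. R. Steel, An outline of inner model theory, in \emph{Handbook of Set Theory}, Springer, 2010, 1595--1684.

\bibitem{Woodin} W. H. Woodin, \emph{The Axiom of Determinacy, Forcing Axioms, and the Nonstationary Ideal}, de Gruyter, 1999.

\end{thebibliography}

\end{document}
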